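# A short proof that adaptive JER envelopes are exact, with applications to heterogeneous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous bounds on false discoveries can be obtained by inverting local tests or by interpolating a reference family. Périer, Blanchard, Döhler, Durand and Roquain (2026) showed that, for homogeneous Simes-like tests, the two constructions coincide once an estimate of the number of true nulls is plugged into the reference family. We prove this with one explicit set and one counting inequality. The argument uses no closed testing and no earlier interpolation formula, and it applies directly to tests built from envelopes on the empirical distribution function. We also derive the heterogeneous Simes inequality and two adaptive heterogeneous envelopes. The only external result used is the classical DKW inequality, and only for Bretagnolle's bound.

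## 1 Introduction

### 1.1 Goals and motivation

Suppose that $m$ hypotheses are tested, and let $\mathcal H_0$ index the true ones. A confidence envelope bounds $|S\cap\mathcal H_0|$ for all selections $S$ at once. One way to build it is to test every set $A$ as a candidate for $\mathcal H_0$, and to maximize $|A\cap S|$ over the accepted sets. This is the *inversion procedure* of Genovese and Wasserman (2006), which is equivalent to the closed testing bound of Goeman and Solari (2011). Another way is to bound the number of nulls in a few regions and interpolate. This is the *joint error rate* (JER) approach of Blanchard, Neuvial and Roquain (2020).

Périer et al. (2026), cited below as [P], prove that an adaptive JER envelope equals the inversion envelope for homogeneous Simes-like local tests. They present this as the main result of their Section 4.2.1 and model their heterogeneous constructions on it. We take it as their main theorem, and our goal is a simpler proof. Since [P] has several principal statements, we also prove the heterogeneous Simes inequality and the adaptive envelopes built on their heterogeneous local tests.

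### 1.2 Exact shortcuts in earlier work

Hommel (1988) introduced the size $h$ of the largest accepted set. Goeman, Meijer, Krebs and Solari (2019) used it to compute the closed testing bound for Simes tests, and Goeman, Hemerik and Solari (2021) extended this to Simes-like tests. We know two proofs of the main theorem.

The first goes through closed testing and has four steps:

1. characterize the intersection hypotheses rejected by closed testing;
2. optimize over subsets of $S$ to get a formula (Goeman et al., 2021, Lemma 6);
3. identify closed testing with inversion (their Lemma 1);
4. recognize the formula as a JER bound (Blanchard et al., 2020, Proposition 2.5).

The second, in Appendix F.13 of [P], avoids closed testing but still uses step 4. It distinguishes two cases. In the harder one it selects a least minimizing index, assembles a set from three pieces, and checks its order statistics in three subcases. Tests based on the empirical distribution function (ecdf) are then reduced to the Simes-like case through generalized inverses.

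Our proof keeps one idea from Goeman et al. (2019, 2021), that of padding a set with the largest $p$-values until it has size $h$. We count the elements of the padded set in each region. The count is the largest of three trivial lower bounds, and each of them is admissible by definition. This replaces all four steps, and the formula of step 4 comes out as a by-product.

For recent work on interpolation beyond nested regions, see Tran, Leung and Hemerik (2026) and Périer, Blanchard and Durand (2026).

### 1.3 Contributions and organization

Section 2 fixes the notation. Section 3 contains our main contribution, the proof of Theorem 1. The main theorem of [P] is its special case Corollary 3, and the ecdf version is Corollary 4.

Section 4 gives the two heterogeneous inequalities. Both are known, and we prove them so that no difficulty is left inside a citation. Section 5 deduces the heterogeneous envelopes from a single comparison. Section 6 concludes, and the appendix proves Bretagnolle's inequality.

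## 2 Multiple testing formalism

### 2.1 Notation and assumptions

Write $[m]=\{1,\dots,m\}$. The $p$-values $p_1,\dots,p_m$ lie in $[0,1]$, with ties and zeros allowed. Put
$$R(t)=\{i:p_i\le t\},\qquad i_A(t)=|A\cap R(t)|,\qquad i(t)=|R(t)|.$$
For a vector $x$, let $x_{(k:A)}$ and $x_{[k:A]}$ be the $k$-th smallest and the $k$-th largest of $(x_i)_{i\in A}$. We omit $A$ when $A=[m]$. Thus $p_{(k:A)}\le t$ if and only if $i_A(t)\ge k$.

The following assumption is used only in Sections 4 and 5.

**Assumption (H).** The $p_i$, $i\in\mathcal H_0$, are independent. There are known nonnegative, nondecreasing functions $F_1,\dots,F_m$ such that $\mathbb P(p_i\le t)\le F_i(t)$ for all $t$ and all $i\in\mathcal H_0$.

### 2.2 Local tests and reference families

Local tests $\varphi_A\in\{0,1\}$, $A\subseteq[m]$, have *level $\alpha$* if $\mathbb P(\varphi_A=1)\le\alpha$ whenever $A\subseteq\mathcal H_0$. We call $A$ *accepted* if $\varphi_A=0$. The empty set is always accepted. The inversion envelope is
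$$\hat V^{\rm IP}_\varphi(S)=\max\{|A\cap S|:\varphi_A=0\}.$$

A *reference family* $\mathfrak R$ is a finite, possibly data-dependent collection of pairs $(R,\zeta)$, with $R\subseteq[m]$ and $\zeta$ a nonnegative integer. It is *nested* if its regions $R$ are totally ordered by inclusion. Define
$$\mathfrak A(\mathfrak R)=\{A:|A\cap R|\le\zeta\text{ for all }(R,\zeta)\in\mathfrak R\},$$
$$\mathrm{JER}(\mathfrak R)=\mathbb P\big(\mathcal H_0\notin\mathfrak A(\mathfrak R)\big),\qquad \hat V^{\rm JER}_{\mathfrak R}(S)=\max_{A\in\mathfrak A(\mathfrak R)}|A\cap S|.$$
If $\mathrm{JER}(\mathfrak R)\le\alpha$, then with probability at least $1-\alpha$ we have $|S\cap\mathcal H_0|\le\hat V^{\rm JER}_{\mathfrak R}(S)$ for every $S$.

## 3 An exact shortcut for the inversion procedure

### 3.1 The general statement

An *adaptive scheme* is a sequence $\mathfrak R_0,\dots,\mathfrak R_m$ of nested reference families such that $([m],n)\in\mathfrak R_n$ and the classes $\mathfrak A_n=\mathfrak A(\mathfrak R_n)$ satisfy
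$$\mathfrak A_0\subseteq\mathfrak A_1\subseteq\dots\subseteq\mathfrak A_m.$$
Here $\mathfrak R_n$ is the family one would use if told that there are $n$ true nulls. The scheme defines local tests and an estimator of that number:
$$\varphi_A=\mathbf 1\{A\notin\mathfrak A_{|A|}\},\qquad h=\max\{|A|:\varphi_A=0\}.$$

**Theorem 1.** *For every adaptive scheme and every $S\subseteq[m]$,*
$$\hat V^{\rm IP}_\varphi(S)=\hat V^{\rm JER}_{\mathfrak R_h}(S)=|S|\wedge\min_{(R,\zeta)\in\mathfrak R_h}\big(\zeta+|S\setminus R|\big).\tag{1}$$
*If the local tests have level $\alpha$, then $\mathrm{JER}(\mathfrak R_h)\le\alpha$.*

*Proof.* Let $v$ be the last expression in (1). Every accepted set $A$ lies in $\mathfrak A_{|A|}\subseteq\mathfrak A_h$. Taking $A=\mathcal H_0$ gives the JER bound. Since $|A\cap S|\le|A\cap R|+|S\setminus R|$, we also get $\hat V^{\rm IP}_\varphi(S)\le\hat V^{\rm JER}_{\mathfrak R_h}(S)\le v$. It remains to find an accepted set containing $v$ elements of $S$.

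Order $[m]$ so that the regions of $\mathfrak R_h$ are initial segments. We have $v\le|S|$, and $v\le h$ because $([m],h)\in\mathfrak R_h$. Form $A$ by taking the last $v$ elements of $S$, and then adding the last $h-v$ elements of $[m]$ not yet taken.

Let $(R,\zeta)\in\mathfrak R_h$. If $R$ contains no added element, then $|A\cap R|=(v-|S\setminus R|)_+$. If it contains one, then $A\supseteq R^c$ and $|A\cap R|=h-|R^c|$. Hence
$$|A\cap R|\le\max\{0,\;v-|S\setminus R|,\;h-|R^c|\}.\tag{2}$$
The second term is at most $\zeta$ by the definition of $v$. So is the third, because an accepted set of size $h$ has at least $h-|R^c|$ and at most $\zeta$ elements in $R$. Thus $A\in\mathfrak A_h$ and $|A|=h$, so $A$ is accepted. ∎

In [P] the estimator is defined differently. For tests written as $\varphi_A=\max_{t\in[0,1]}\varphi_{A,t}$, they use
$$\hat m_0^{\rm SC1}(\varphi)=\max\Big\{n\in\{0,\dots,m\}:\ \min_{|A|=n}\varphi_{A,t}=0\text{ for every }t\Big\}.\tag{3}$$
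Call the representation *homogeneous* if $\varphi_{A,t}$ depends on $A$ only through $|A|$ and $i_A(t)$, and is nondecreasing in $i_A(t)$.

**Lemma 2.** *For a homogeneous representation, $\hat m_0^{\rm SC1}(\varphi)=h$.*

*Proof.* Let $T$ index the $n$ largest $p$-values. For all $t$ at once, $i_T(t)=(n-m+i(t))_+$ is the least possible count for a set of size $n$. So the condition in (3) holds if and only if $T$ is accepted, and this holds if and only if some set of size $n$ is accepted. ∎

### 3.2 Homogeneous Simes-like local tests

Let $\ell_{k:n}$, $1\le k\le n\le m$, be thresholds that are nonincreasing in $n$. Consider
$$\varphi_A=\max_{k\le|A|}\mathbf 1\{p_{(k:A)}\le\ell_{k:|A|}\},\qquad \mathfrak R_n=\big\{(R(\ell_{k:n}),k-1):k\le n\big\}\cup\big\{([m],n)\big\}.\tag{4}$$

**Corollary 3 (main theorem of [P]).** *For the tests and families (4), and every $S$,*
$$\hat V^{\rm IP}_\varphi(S)=\hat V^{\rm JER}_{\mathfrak R_h}(S)=|S|\wedge h\wedge\min_{k\le h}\big(k-1+|S\setminus R(\ell_{k:h})|\big),$$
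*where $h=\max\{n:p_{(m-n+k)}>\ell_{k:n}\text{ for all }k\le n\}$. If the tests have level $\alpha$, then $\mathrm{JER}(\mathfrak R_h)\le\alpha$.*

*Suppose also that $\ell_{k:n}$ is nondecreasing in $k$, as required for the representation $\varphi_{A,t}=\mathbf 1\{t\le\ell_{i_A(t):|A|}\}$ used in [P], where $\ell_{0:n}=-1$. Then $h=\hat m_0^{\rm SC1}(\varphi)$.*

*Proof.* Passing from $n$ to $n+1$ shrinks the first $n$ regions, and the remaining constraints hold for every set of size at most $n$. So $(\mathfrak R_n)$ is an adaptive scheme. Its tests are those of (4), since $p_{(k:A)}>\ell$ means $i_A(\ell)\le k-1$. Theorem 1 applies. The formula for $h$ holds because $p_{(k:A)}\le p_{(m-n+k)}$ when $|A|=n$, with equality for the $n$ largest $p$-values.

For the last claim, $\varphi_A=\max_t\varphi_{A,t}$: take $t=p_{(k:A)}$ in one direction and $k=i_A(t)$ in the other. This representation is homogeneous, so Lemma 2 applies. ∎

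### 3.3 The top-$k$ setting

Let $f_n(t)\ge0$ be nondecreasing in both $n$ and $t$. Let $R_k$ index the $k$ smallest $p$-values, with ties broken by a fixed rule. Consider $\varphi_A=\max_t\varphi_{A,t}$, where
$$\varphi_{A,t}=\mathbf 1\{i_A(t)>f_{|A|}(t)\},\qquad \mathfrak R_n=\big\{(R_k,\,k\wedge\lfloor f_n(p_{(k)})\rfloor):k\le m\big\}\cup\big\{([m],n)\big\}.\tag{5}$$

**Corollary 4.** *For the tests and families (5), $\hat V^{\rm IP}_\varphi=\hat V^{\rm JER}_{\mathfrak R_h}$, where*
$$h=\hat m_0^{\rm SC1}(\varphi)=\max\{n:n-m+i(t)\le f_n(t)\text{ for all }t\}.$$
*Removing $([m],h)$ from $\mathfrak R_h$ does not change the envelope.*

*Proof.* We have $R_k\subseteq R(p_{(k)})$, and a nonempty $R(t)$ equals $R_k$ for $k=i(t)$, with $p_{(k)}\le t$. So the top-$k$ constraints in $\mathfrak R_n$ say exactly that $i_A\le f_n$ on $[0,1]$. Hence $(\mathfrak R_n)$ is an adaptive scheme with tests $\varphi$, and Theorem 1 and Lemma 2 apply. Finally, if $i_A\le f_h$ and $|A|>h$, then any $h+1$ elements of $A$ form an accepted set, which is impossible. ∎

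Taking $f_n(t)=nt+\sqrt{n\log(1/\alpha)/2}$ gives the exactness of the adaptive DKW envelope of Meah, Blanchard and Roquain (2024), as in Section 4.2.2 of [P]. No continuity of $f_n$ is needed.

## 4 Heterogeneous probabilistic inequalities

### 4.1 Bretagnolle's inequality

**Theorem 5 (Bretagnolle's inequality, with the constant of [P]).** *Assume (H), and let $U\subseteq\mathcal H_0$ have size $n\ge1$. For $x\ge0$,*
$$\mathbb P\Big(\sup_{t\in[0,1]}\Big(i_U(t)-\sum_{i\in U}F_i(t)\Big)>x\Big)\le e\cdot e^{-2x^2/n}.$$

The appendix derives this from the DKW inequality.

### 4.2 The heterogeneous Simes inequality

Fix $\lambda\ge0$. For indices with $F_i(\lambda)<1$, put
$$H_i(t)=\frac{F_i(t)}{1-F_i(\lambda)},\qquad W_{A,k}(t)=\sum_{j=1}^{|A|-k+1}H(t)_{[j:A]}.$$

**Theorem 6.** *Assume (H). Let $U\subseteq\mathcal H_0$ have size $n\ge1$, with $F_i(\lambda)<1$ for $i\in U$. Put $I_k=\{t\in[0,\lambda]:W_{U,k}(t)\le k\alpha\}$. Then*
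$$\mathbb P\big(\exists k\le n:\ p_{(k:U)}\in I_k\big)\le\alpha.$$

Condition (C1) of [P] on thresholds $\tau_1\le\dots\le\tau_n$ says that $\tau_k\in I_k$ for $\lambda=\tau_n$. So Theorem 6 contains their inequality $\mathbb P(\exists k:p_{(k:U)}\le\tau_k)\le\alpha$.

In [P] that inequality is deduced from the FDR bound of Döhler, Durand and Roquain (2018). The proof below is the leave-one-out argument of those authors, reduced to the case where all nulls are true. They credit the denominator $1-F_i(\lambda)$ to Blanchard and Roquain (2009).

*Proof.* The $I_k$ are increasing initial segments of $[0,\lambda]$. With $N_k=|\{j\in U:p_j\in I_k\}|$, the event in question is $E=\{\exists k:N_k\ge k\}$. Let
$$L=\max\{k\in[n]:N_k\ge k-1\},$$
and define $L_i$ in the same way with $p_i$ left out of the counts.

On $E$, let $k$ be the largest index with $N_k\ge k$. Leaving out a $p_i\in I_k$ lowers each of $N_k,\dots,N_n$ by exactly one, so $L_i=k$. There are at least $k$ such indices $i$. Therefore
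$$\mathbf 1_E\le\sum_{i\in U}\frac{\mathbf 1\{p_i\in I_{L_i}\}}{L_i}.$$

Put $q_{i,k}=\mathbb P(p_i\in I_k)/\mathbb P(p_i>\lambda)$. The variable $L_i$ is independent of $p_i$, and it equals $L$ when $p_i>\lambda$. Hence
$$\mathbb P(E)\le\mathbb E\sum_{i\in U}\mathbf 1\{p_i>\lambda\}\frac{q_{i,L_i}}{L_i}=\mathbb E\Big[\frac1L\sum_{i\in U:\,p_i>\lambda}q_{i,L}\Big].$$
The last sum has at most $n-L+1$ terms, since $N_L\ge L-1$. Also $q_{i,k}\le\sup_{t\in I_k}H_i(t)$, with $\sup\varnothing=0$, and the $H_i$ are nondecreasing. So the sum is at most $\sup_{t\in I_L}W_{U,L}(t)\le L\alpha$. ∎

## 5 Heterogeneous confidence envelopes

Both envelopes below use a heterogeneous test to estimate the number of nulls, and insert the estimate into a homogeneous scheme. One statement gives their validity and their gain in power.

**Proposition 7.** *Let $(\mathfrak R_n)$ be an adaptive scheme whose tests $\varphi$ have a homogeneous representation. Let $\psi_A=\max_t\psi_{A,t}$ be local tests of level $\alpha$ with $\psi_{A,t}\ge\varphi_{A,t}$, and put $\hat m=\hat m_0^{\rm SC1}(\psi)$. Then*
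$$\mathrm{JER}(\mathfrak R_{\hat m})\le\alpha\qquad\text{and}\qquad\hat V^{\rm IP}_\psi\le\hat V^{\rm JER}_{\mathfrak R_{\hat m}}\le\hat V^{\rm IP}_\varphi.$$

*Proof.* If $\psi_A=0$, then $|A|\le\hat m$ and $\varphi_A=0$, so $A\in\mathfrak A_{\hat m}$. This gives the JER bound and the first inequality. Next, $\hat m\le\hat m_0^{\rm SC1}(\varphi)=h$ by Lemma 2. So $\mathfrak A_{\hat m}\subseteq\mathfrak A_h$, and Theorem 1 gives the second inequality. ∎

### 5.1 Top-$k$ envelope

For $\alpha\in(0,1]$, put $c=\sqrt{(1+\log(1/\alpha))/2}$ and $\mathbb G_i(t)=\mathbf 1\{p_i\le t\}-F_i(t)$. Define
$$f_n(t)=\sum_{j\le n}F(t)_{[j]}+c\sqrt n,\qquad \hat m=\max\Big\{n:\sum_{j\le n}\mathbb G(t)_{(j)}\le c\sqrt n\text{ for all }t\Big\}.$$

**Theorem 8 ([P], Section 6.1.2).** *Under (H), the family $\big(R_k,\ k\wedge\hat m\wedge\lfloor f_{\hat m}(p_{(k)})\rfloor\big)_{k\le m}$ has JER at most $\alpha$. Its envelope is at most the inversion envelope of the tests (5).*

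*Proof.* Take $\psi_{A,t}=\mathbf 1\{\sum_{i\in A}\mathbb G_i(t)>c\sqrt{|A|}\}$. These tests have level $\alpha$ by Theorem 5. They satisfy $\psi_{A,t}\ge\varphi_{A,t}$, and (3) gives the stated $\hat m$. Since $R_m=[m]$, the stated family imposes the same constraints as $\mathfrak R_{\hat m}$ in (5). Apply Proposition 7. ∎

### 5.2 Simultaneous $k$-FWER envelope

Fix $\lambda$ with $F_i(\lambda)<1$ for all $i$. Take thresholds $\ell_{k:n}\in[0,\lambda]$, nondecreasing in $k$ and nonincreasing in $n$, such that
$$\sum_{j\le n-k+1}H(\ell_{k:n})_{[j]}\le k\alpha.\tag{6}$$
In [P], $\ell_{k:n}$ is the largest point of $[0,\lambda]$ in the union of the supports of the $F_i$ that satisfies (6). This choice has both monotonicity properties. Define
$$\psi_{A,t}=\mathbf 1\big\{t\le\lambda,\ \ i_A(t)\ge1,\ \ W_{A,i_A(t)}(t)\le i_A(t)\alpha\big\},\qquad\hat m=\hat m_0^{\rm SC1}(\psi).$$

**Theorem 9 ([P], second envelope of Section 6.2.2).** *Under (H), the family $\mathfrak R_{\hat m}$ of (4) has JER at most $\alpha$. Its envelope is at most the inversion envelope of the tests (4).*

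*Proof.* If $\psi_{A,t}=1$ and $k=i_A(t)$, then $p_{(k:A)}\le t\in I_k$, where $I_k$ is defined with $U=A$. So $\psi$ has level $\alpha$ by Theorem 6. If $t\le\ell_{k:|A|}$ with $k=i_A(t)$, then (6) gives $W_{A,k}(t)\le k\alpha$. So $\psi_{A,t}\ge\varphi_{A,t}$, and Proposition 7 applies. ∎

**Remark.** In [P] it is also assumed that $\max_iH_i(\lambda)\le\alpha$. This makes the minimum in (3) explicit. Fix $t\le\lambda$ and put $k=n-m+i(t)$. If $k\le0$, some set of size $n$ misses $R(t)$, so the minimum is $0$.

If $k\ge1$, exchange an element of $A\cap R(t)$ for an element of $R(t)^c\setminus A$. This lowers $i_A(t)\alpha$ by $\alpha$ and lowers $W_{A,i_A(t)}(t)$ by at most $\alpha$, so it preserves $\psi_{A,t}=0$. The minimum is therefore attained at $R(t)^c$ together with the $k$ indices of $R(t)$ having the largest $H_i(t)$. This is the formula for $\hat m$ in [P].

In Theorems 8 and 9 one may replace $\hat m$ by $m$ and keep JER control, since $\mathfrak A_{\hat m}\subseteq\mathfrak A_m$. This gives the non-adaptive envelopes.

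## 6 Conclusion and perspectives

The equality between inversion and adaptive interpolation rests on (2). For nested regions, the requirements "have $h$ elements" and "have $v$ elements in $S$" each force a certain number of elements into a region. A single set meets both requirements with no more than the larger of the two numbers, in all regions at once.

We have not treated the algorithmic results of [P]. Nor have we treated the first envelope of their Section 6.2.2, where $\lambda$ depends on the data, since Theorem 6 needs $\lambda$ fixed. For heterogeneous tests, Proposition 7 places the adaptive envelope between two inversion envelopes. It would be useful to know when the lower one is attained.

## References

- Blanchard, G., Neuvial, P. and Roquain, E. (2020). Post hoc confidence bounds on false positives using reference families. *Ann. Statist.* 48, 1281–1303.
- Blanchard, G. and Roquain, E. (2009). Adaptive false discovery rate control under independence and dependence. *J. Mach. Learn. Res.* 10, 2837–2871.
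- Bretagnolle, J. (1981). Statistique de Kolmogorov–Smirnov pour un échantillon non équiréparti. *Colloq. Internat. CNRS* 307, 39–44.
- Döhler, S., Durand, G. and Roquain, E. (2018). New FDR bounds for discrete and heterogeneous tests. *Electron. J. Stat.* 12, 1867–1900.
- Dughmi, S. (2011). A truthful randomized mechanism for combinatorial public projects via convex optimization. *Proc. ACM EC*; arXiv:1103.0041.
- Dughmi, S., Roughgarden, T. and Yan, Q. (2011). From convex optimization to randomized mechanisms: toward optimal combinatorial auctions. *Proc. STOC*.
- Genovese, C. R. and Wasserman, L. (2006). Exceedance control of the false discovery proportion. *J. Amer. Statist. Assoc.* 101, 1408–1417.
- Goeman, J. J., Hemerik, J. and Solari, A. (2021). Only closed testing procedures are admissible for controlling false discovery proportions. *Ann. Statist.* 49, 1218–1238.
- Goeman, J. J., Meijer, R. J., Krebs, T. J. P. and Solari, A. (2019). Simultaneous control of all false discovery proportions in large-scale multiple hypothesis testing. *Biometrika* 106, 841–856.
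- Goeman, J. J. and Solari, A. (2011). Multiple testing for exploratory research. *Statist. Sci.* 26, 584–597.
- Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. *Biometrika* 75, 383–386.
- Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18, 1269–1283.
- Meah, I., Blanchard, G. and Roquain, E. (2024). False discovery proportion envelopes with $m$-consistency. *J. Mach. Learn. Res.* 25.
- [P] Périer, R., Blanchard, G., Döhler, S., Durand, G. and Roquain, E. (2026). Confidence envelopes for the false discoveries with heterogeneous data. arXiv:2604.11812.
- Périer, R., Blanchard, G. and Durand, G. (2026). On strongly coherent confidence envelopes for the false discoveries. arXiv:2610.22601.
- Reeve, H. W. J. (2024). A short proof of the Dvoretzky–Kiefer–Wolfowitz–Massart inequality. arXiv:2403.16651.
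- Shorack, G. R. and Wellner, J. A. (2009). *Empirical Processes with Applications to Statistics*. SIAM.
- Tran, N., Leung, D. and Hemerik, J. (2026). Interpolation and coherence in multiple testing. arXiv:2610.18205.

## Appendix. Proof of Theorem 5

We use the one-sided DKW inequality. If $Y_1,\dots,Y_n$ are i.i.d. with distribution function $\bar G$, then for every $u\ge0$,
$$\mathbb P\Big(\sup_t\big(|\{j:Y_j\le t\}|-n\bar G(t)\big)>u\Big)\le e^{-2u^2/n}.\tag{7}$$
Massart (1990) proved this when the right side is at most $1/2$, and Reeve (2024) removed that restriction.

The plan is a convex comparison with the i.i.d. case, followed by Kemperman's passage from convex moments to tails. As we recall it, this is Bretagnolle's (1981) plan, presented in Chapter 25 of Shorack and Wellner (2009), and we claim no novelty for it. The positivity in Step 1 is an instance of a property of matroid rank functions used by Dughmi, Roughgarden and Yan (2011) and Dughmi (2011).

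Relabel $U$ as $[n]$. Let $\mu_i$ be the law of $p_i$, and let $\bar\mu$ be the average of these laws, with distribution function $\bar G$. For $z\in[0,1]^n$, put
$$N_z(t)=|\{j:z_j\le t\}|,\qquad Z(z)=\sup_{t\in[0,1]}\big(N_z(t)-n\bar G(t)\big).$$
Since $n\bar G\le\sum_{i\in U}F_i$, it suffices to bound $\mathbb P(Z(p)>x)$. Let $Y$ have law $\bar\mu^{\otimes n}$.

**Step 1: an integer comparison.** Let $g:[0,1]\to\mathbb Z$ be nondecreasing, and put $D(z)=\max_t(N_z(t)-g(t))_+$. We claim that $\mathbb ED(p)\le\mathbb ED(Y)$. This is trivial for $n=1$, so let $n\ge2$.

Fix $z_3,\dots,z_n$. Put $w(t)=|\{j\ge3:z_j\le t\}|-g(t)$ and $M=\max_tw(t)_+$. Define initial segments $I\subseteq J$ of $[0,1]$ by
$$I=\{y:\exists t\ge y,\ w(t)=M\},\qquad J=\{y:\exists t\ge y,\ w(t)\ge M-1\}.$$
We have $M\le D\le M+2$. The value is $M+2$ exactly when $z_1,z_2\in I$. It is at least $M+1$ exactly when one of $z_1,z_2$ is in $I$ or both are in $J$. Thus
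$$D=M+\mathbf 1_I(z_1)+\mathbf 1_I(z_2)+\mathbf 1_{J\setminus I}(z_1)\,\mathbf 1_{J\setminus I}(z_2).$$

Consider the symmetric multilinear form $\Phi(\nu_1,\dots,\nu_n)=\int D\,d(\nu_1\otimes\dots\otimes\nu_n)$. If $\nu$ has total mass zero and the other arguments are probability measures, the last identity gives
$$\Phi(\nu,\nu,\dots)=\mathbb E\big[\nu(J\setminus I)^2\big]\ge0.$$

For $\theta\in[0,1]$, let $\mu_i^\theta=\bar\mu+\theta(\mu_i-\bar\mu)$. Use $\mu_i-\bar\mu=\frac1n\sum_j(\mu_i-\mu_j)$ and pair the terms $(i,j)$ and $(j,i)$. This gives
$$\frac{d}{d\theta}\Phi(\mu_1^\theta,\dots,\mu_n^\theta)=-\frac\theta n\sum_{i<j}\Phi\big(\mu_i-\mu_j,\ \mu_i-\mu_j,\ (\mu_l^\theta)_{l\ne i,j}\big)\le0.$$
Comparing $\theta=1$ with $\theta=0$ proves the claim.

**Step 2: removing integrality.** Fix $s\ge0$. For $u\in[0,1)$ and $g=\lfloor n\bar G+s+u\rfloor$, we have $D=\lceil Z-s-u\rceil_+$. The integral of this over $u$ is $(Z-s)_+$. By Step 1 and (7),
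$$\mathbb E(Z(p)-s)_+\le\mathbb E(Z(Y)-s)_+\le\int_s^\infty e^{-2u^2/n}\,du.$$

**Step 3: the tail.** The theorem is trivial unless $x^2>n/2$. In that case put $\delta=n/(4x)$ and $s=x-\delta>0$. Markov's inequality and the bound $u^2\ge x^2+2x(u-x)$ give
$$\delta\,\mathbb P(Z(p)>x)\le\mathbb E(Z(p)-s)_+\le e^{-2x^2/n}\int_{x-\delta}^\infty e^{-(u-x)/\delta}\,du=\delta\,e\cdot e^{-2x^2/n}.\qquad∎$$
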